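# Martin compactifications of affine buildings: unbounded jumps, arbitrary facets and non-spherical walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Martin compactification of every irreducible isotropic random walk on any union of types of facets of an affine building. The same proof covers walks on simply connected semisimple groups over non-Archimedean local fields that are bi-invariant under an arbitrarily small compact open subgroup. At and near the bottom of the spectrum no moment assumption is needed. Elsewhere a Cramér condition suffices.

## 1. Previous results and what is new

The best previous result in higher rank that we know of is due to Rémy and Trojan. It rests on Trojan's Green function asymptotics [T].

**Theorem ([RT, Theorem A]).** *Let $X$ be an irreducible, thick, regular, locally finite affine building. Consider an irreducible finite range walk on the good vertices whose transition probabilities depend only on the vector distance. At the spectral radius, its Martin compactification is the Furstenberg compactification, equivalently the Caprace–Lécureux compactification. Above the spectral radius, it is the join of this with the Gromov compactification. In non-reduced type, where only one of the two types of special vertices is good, the same holds on all special vertices for one distinguished walk.*

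For a group, this covers compactly supported measures that are bi-invariant under the stabiliser of a good vertex. For walks on chambers and other simplices there are local limit theorems [PS, APV], but we know of no determination of the Martin compactification on irreducible buildings of higher rank. More is known for trees [PW, CS]. Finite range is in general a serious hypothesis: every finitely generated non-amenable group carries walks with exponential tails and a pathological Martin boundary [Go].

We improve the theorem above in four ways.

1. **Range.** Finite range is removed altogether at and near the spectral radius. Elsewhere it is replaced by a Cramér condition.
2. **Non-reduced type.** The theorem holds for all isotropic walks on special vertices, not just one.
3. **State space.** We treat chambers, all vertices, or any union of types of facets. The answer is a weighted Furstenberg compactification. For chambers it can differ from the Caprace–Lécureux compactification (Section 8).
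4. **Groups.** Bi-invariance under any compact open subgroup suffices.

## 2. Statement of the results

Let $X$ be a thick, regular, locally finite affine building, or a finite product of such, with its CAT(0) metric $d$ and complete apartment system. Fix a special vertex $o$, and let $V_0$ be the set of vertices of its type.

The model apartment is a Euclidean space $E$ with affine Weyl group $\Lambda\rtimes W_0$. Let $\alpha_i$, $i\in I$, be the simple roots, scaled to length one. Let $E^+$ be the closed dominant cone and $\Lambda^+=\Lambda\cap E^+$. The vector distance $\sigma(x,y)\in E^+$ satisfies $\sigma(y,x)=\sigma(x,y)^*$, where $t^*=-w_0t$ and $w_0$ is the longest element of $W_0$.

Let $\Omega$ be the compact space of chambers at infinity. Write $[x,\omega]$ for the sector with tip $x$ representing $\omega$, and $\Omega(x,y)=\{\omega:y\in[x,\omega]\}$. Let $h_\omega:X\to E$ be the type-preserving retraction centred at $\omega$ that maps $[o,\omega]$ onto $E^+$. Put $h_\omega(x,y)=h_\omega(y)-h_\omega(x)$.

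The harmonic measures $\nu_v$, $v\in V_0$, satisfy $d\nu_v=e^{2\langle\rho,h_\omega(v)\rangle}d\nu$, where $\nu=\nu_o$ and $\rho$ is strictly dominant [RT, §5].

The state space $V$ is of one of two kinds. In each case we define an equivalence relation on pairs of points of $V\sqcup V_0$, and a *phase* $\tau(x,\omega)$ taking finitely many values.

**(I)** $V$ is the set of barycentres of all facets whose types lie in a given non-empty set. Two pairs are equivalent if a type-preserving isomorphism of apartments maps one to the other. The phase is $h_\omega(x)$ modulo $\Lambda$.

**(II)** $X$ is the Bruhat–Tits building of $H$, the group of rational points of a simply connected semisimple group of positive rank over a non-Archimedean local field. Here $V=H/U$, where $U$ is any open subgroup of $\operatorname{Stab}(o)$. We evaluate $d,\sigma,h_\omega$ on $gU$ through the vertex $go$. Two pairs are equivalent if they lie in one $H$-orbit. The phase is the $H$-orbit of $(x,\omega)$.

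A kernel is *isotropic* if it is constant on equivalence classes. Let $P$ be an irreducible isotropic Markov kernel on $V$. In case (II), this is any bi-$U$-invariant probability measure whose support generates $H$ as a semigroup. Every locally constant compactly supported density is bi-$U$-invariant for some $U$.

Fix $x_0\in V$ and put
$$\zeta_0=\limsup_n P^n(x_0,x_0)^{1/n},\qquad G_\zeta=\sum_{n\ge0}\zeta^{-n}P^n,\qquad K_\zeta(x,y)=\frac{G_\zeta(x,y)}{G_\zeta(x_0,y)}.$$
We will see that $G_\zeta<\infty$ for $\zeta\ge\zeta_0$. A sequence $y_n\to\infty$ converges in the $\zeta$-Martin compactification exactly when $K_\zeta(\cdot,y_n)$ converges pointwise.

For an isotropic kernel $R$ and $t\in E$, define a matrix indexed by phases:
$$\widehat R(t)_{ab}=\sum_{y:\ \tau(y,\omega)=b}R(x,y)\,e^{\langle t+\rho,\,h_\omega(x,y)\rangle},\qquad\text{where }\tau(x,\omega)=a.$$
Let $\kappa(t)$ be the Perron eigenvalue of $\widehat P(t)$, with $\kappa(t)=\infty$ if an entry is infinite. When $\kappa(t)<\infty$, let $u_t$ and $\check u_t$ be positive right Perron eigenvectors of $\widehat P(t)$ and $\widehat{P^T}(t^*)$, where $P^T$ is the transpose. Put
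$$e_{t,u}(x,\omega)=u(\tau(x,\omega))\,e^{\langle t+\rho,\,h_\omega(x)\rangle},\qquad e_t=e_{t,u_t}.$$
Let $m_y^t$ be the probability measure on $\Omega$ proportional to
$$\check u_t(\tau(y,\omega))\,e^{\langle\rho,\,h_\omega(y)\rangle}\,d\nu(\omega).$$

Put $S_\zeta=\{s\in E^+:\kappa(s)=\zeta\}$. Call $\zeta\ge\zeta_0$ *admissible* if $\kappa$ is finite on a neighbourhood of the closure of $\{\kappa\le\zeta\}$. This is the Cramér condition.

For admissible $\zeta$ and $\sigma(o,y)\ne0$, let $s(y)\in S_\zeta$ be the maximiser of $\langle\cdot,\sigma(o,y)\rangle$ on $\{\kappa\le\zeta\}$, and put $m_y=m_y^{s(y)}$. We show in Section 6 that $s(y)=0$ if $\zeta=\zeta_0$. If $\zeta>\zeta_0$, then $s(y)$ corresponds homeomorphically to the direction of $\sigma(o,y)$.

**Theorem A.** *In both cases (I) and (II) the following hold.*

1. *There is $\varepsilon>0$ such that every $\zeta\in[\zeta_0,\zeta_0+\varepsilon)$ is admissible. If the jumps have exponential moments of all orders, every $\zeta\ge\zeta_0$ is admissible.*
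2. *Let $\zeta$ be admissible. A sequence $y_n\to\infty$ converges in the $\zeta$-Martin compactification if and only if $(s(y_n),m_{y_n})$ converges in $S_\zeta\times\operatorname{Prob}(\Omega)$, with the weak topology on measures. If the limit is $(s,m)$, then*
$$K_\zeta(x,y_n)\longrightarrow\frac{\int e_s(x,\omega)\,dm(\omega)}{\int e_s(x_0,\omega)\,dm(\omega)}.$$
*Distinct pairs $(s,m)$ give distinct functions.*
3. *For every $\zeta\ge\zeta_0$, admissible or not, the minimal positive solutions of $Pf=\zeta f$ are exactly the positive multiples of $e_s(\cdot,\omega)$, with $(s,\omega)\in S_\zeta\times\Omega$.*

**Corollary B.** *Let $X$ be irreducible and let $V$ be any union of types of special vertices. For every irreducible isotropic walk on $V$, with no moment assumption, the Martin compactification at $\zeta_0$ is the Furstenberg compactification of $V$. For every admissible $\zeta>\zeta_0$, it is the join of the Furstenberg and Gromov compactifications.*

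We do not determine the full compactification for non-admissible $\zeta$. Part 3 is a building version of a theorem of Furstenberg [Fu].

**Method.** We use no sharp Green function asymptotics. We split the walk into two commuting positive parts by means of a central element of the Hecke algebra. This shows that the Green function is asymptotically an eigenfunction of the centre, and positivity then determines its ratio limits. The splitting adapts the Bernoulli part decomposition used on lattices in [FM, IR]. Theorem A is independent of the main theorem of [RT]. Corollary B uses that theorem for one reference walk.

## 3. Preliminaries

The facts quoted here for irreducible buildings pass to products. The letters $c,C$ denote positive constants. Fix a sector with tip $o$, and let $p_\lambda$ be its point with $\sigma(o,p_\lambda)=\lambda$. For $J\subset I$, let $W_J$ be the parabolic subgroup, $w_J$ its longest element and $E_J$ its fixed space.

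### Geometry

See [Ro] for background. Recall that $h_\omega(x,y)=\sigma(x,z)-\sigma(y,z)$ for $z\in[x,\omega]\cap[y,\omega]$. We use two standard facts.

**(G1)** The vectors $h_\omega(x,y)$, $\sigma(z,y)-\sigma(z,x)$ and $\sigma(x,z)-\sigma(y,z)$ lie in $\operatorname{conv}(W_0\sigma(x,y))$.

Indeed, $h_\omega$ and $\sigma(z,\cdot)$ map the geodesic from $x$ to $y$ to polygonal paths with velocities in $W_0\sigma(x,y)$.

**(G2)** If $\sigma(x,y)=a+b$ with $a,b\in E^+$, there is exactly one point $p$ with $\sigma(x,p)=a$ and $\sigma(p,y)=b$.

Indeed, take an apartment containing $x,y$, with opposite chambers $\omega^\pm$ at infinity and $y\in[x,\omega^+]$. By (G1), both retractions onto it centred at $\omega^\pm$ send $p$ to $x+a$. Two opposite retractions agree only on the apartment.

It follows that for strictly dominant $t$,
$$\langle t,h_\omega(x,y)\rangle\le\langle t,\sigma(x,y)\rangle,\quad\text{with equality if and only if }\omega\in\Omega(x,y).\tag{1}$$

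**Lemma 1.** *Let $v,x,y\in X$ and $p\in[v,\omega]$. Suppose that $\sigma(v,y)=\sigma(v,p)+\sigma(p,y)$ and that $\langle\alpha_i,\sigma(v,p)\rangle>d(v,x)$ for all $i\notin J$. Then*
$$\langle t,\sigma(v,y)-\sigma(x,y)\rangle=\langle t,h_\omega(v,x)\rangle\qquad(t\in E_J).$$

*Proof.* We may take $t\ne0$ dominant. First suppose $p=y$, and put $y_N=y+Nt\in[v,\omega]$.

For $x'$ on the geodesic from $v$ to $x$, (G1) gives $\langle\alpha_i,\sigma(x',y_N)-Nt\rangle>0$ for $i\notin J$. So (G2) gives a point $q(x')$ between $x'$ and $y_N$ with $\sigma(q(x'),y_N)=Nt$. In an apartment containing $x'$ and $y_N$, it equals $y_N-Nt'$, where $t'$ maximises $\langle t',y_N-x'\rangle$ on $W_0t$. The maximiser is unique, because the stabiliser of $\sigma(x',y_N)$ lies in $W_J$.

The geodesic is a finite union of closed segments, each lying in an apartment with $y_N$. On each segment the unique maximiser is constant. Hence $q(x)=q(v)=y$, so $\sigma(x,y_N)=\sigma(x,y)+Nt$ and
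$$\lim_{N\to\infty}\big(d(v,y_N)-d(x,y_N)\big)=\langle t,\sigma(v,y)-\sigma(x,y)\rangle/|t|.$$
The left side is an increment of a Busemann function, so it is unchanged when $y$ moves in $[v,\omega]$. Moving $y$ deep into $[v,\omega]\cap[x,\omega]$ proves the claim.

In general, choose $\omega'\in\Omega(v,y)\subset\Omega(v,p)$ and apply the first case to $(y,\omega')$, $(p,\omega')$ and $(p,\omega)$. ∎

### Spherical functions

We quote the following from [Ma, Pa]. Let $N_\lambda$ be the number of $z\in V_0$ with $\sigma(o,z)=\lambda$. Then $N_\lambda=N_{\lambda^*}$, and $N_\lambda e^{-2\langle\rho,\lambda\rangle}$ depends only on the stabiliser of $\lambda$ in $W_0$. For $v,z\in V_0$ with $\sigma(v,z)=\lambda$, and any $\omega'$, the spherical function is
$$\varphi_t(\lambda)=\int e^{\langle t+\rho,h_\omega(v,z)\rangle}d\nu_v(\omega)=\frac1{N_\lambda}\sum_{z'\in V_0:\ \sigma(v,z')=\lambda}e^{\langle t+\rho,h_{\omega'}(v,z')\rangle}.\tag{2}$$
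It satisfies $\varphi_t(\lambda^*)=\varphi_{-t}(\lambda)$.

Let $\mathcal R$ be the algebra of $W_0$-invariant real linear combinations of the functions $t\mapsto e^{\langle t,\lambda\rangle}$, $\lambda\in\Lambda$. It separates the points of $E^+$, and the functions $t\mapsto\varphi_t(\lambda)$ form a basis of it. Macdonald's formula, with its limits at singular $t$, has the form
$$\varphi_t(\lambda)=e^{-\langle\rho,\lambda\rangle}\sum_{t'\in W_0t}a_{t'}(\lambda)\,e^{\langle t',\lambda\rangle}.\tag{3}$$
The $a_{t'}$ are polynomials, and they are constants when $t$ is regular.

Put $\Xi=\varphi_0$ and $\pi_t(v,\omega)=e^{\langle t+\rho,h_\omega(v)\rangle}$ for $v\in V_0$. We identify isotropic kernels on $V_0$ with functions on $\Lambda^+$. There is only one phase on $V_0$, and there $\widehat R(t)=\sum_\lambda R(\lambda)N_\lambda\varphi_t(\lambda)$.

### Isotropic kernels

We consider kernels between any two of the sets $V,V_0$. Products are formed only when both factors are non-negative or one has finite range. Balls of a given radius contain boundedly many points of $V$ and $V_0$. The two settings enter the proof only through the following properties.

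**(K1)** Every pair $(x,y)$ is equivalent to one at uniformly bounded distance from $(o,p_{\sigma(x,y)})$. Transposes and products of isotropic kernels are isotropic.

**(K2)** Each $\tau(\cdot,\omega)$ takes all phase values, and $\widehat R(t)$ is well defined. Thus $R\,e_{t,u}(\cdot,\omega)=e_{t,\widehat R(t)u}(\cdot,\omega)$.

**(K3)** For $\phi\in\mathcal R$ there are finite range isotropic kernels $Z_\phi$ on $V$ and on $V_0$ with $\widehat{Z_\phi}(t)=\phi(t)\,\mathrm{Id}$, such that $Z_\phi R=RZ_\phi$ for every isotropic $R$.

**(K4)** There is an isotropic phase-valued function $\tau(x,z)$ on $V\times V_0$ with the following property. For fixed $x$, we have $\tau(x,z)=\tau(x,\omega)$ whenever $z\in[o,\omega]$ and $\min_i\langle\alpha_i,\sigma(o,z)\rangle$ is large enough.

*Verification in case (I).* The first assertions of (K1) and (K2) are seen in one apartment. Identify functions on facets of a given type with functions on chambers that are constant on the corresponding residues. Finite range isotropic kernels between two types then become elements of $e\mathcal He'$, where $\mathcal H$ is the Iwahori–Hecke algebra and $e,e'$ are the averaging idempotents [APV]. This gives (K1).

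In each panel, $h_\omega$ sends one chamber to the positive side of the image wall and all the others to the negative side. So the generators of $\mathcal H$ act on functions $F\circ h_\omega$ by a rule independent of $\omega$ and invariant under $\Lambda$. This gives (K2).

For $\lambda\in\Lambda^+$, let $T_{-\lambda}$ sum over the chambers at Weyl distance the translation by $-\lambda$. Bernstein's theorem [Lu, §3] says that $Y^{-\lambda}=e^{-\langle\rho,\lambda\rangle}T_{-\lambda}$ extends to a homomorphism $\Lambda\to\mathcal H^\times$, and that $Z_\phi=\phi(Y)$ is central for $\phi\in\mathcal R$.

At a chamber retracting to the fundamental alcove, $Y^{-\lambda}$ multiplies the value of every $e_{t,u}$ by $e^{-\langle t,\lambda\rangle}$. This is because all $e^{2\langle\rho,\lambda\rangle}$ chambers in the sum retract to the translate of that alcove by $-\lambda$. Hence the functions $(Z_\phi-\phi(t))e_{t,u}$ on alcoves form an $\mathcal H$-module whose elements all vanish at one alcove. By the panel rule they vanish at the adjacent alcoves, and so everywhere. This gives (K3).

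For (K4), take $\tau(x,z)=-\sigma(x,z)$ modulo $\Lambda$ and use Lemma 1 with $J=\varnothing$.

*Verification in case (II).* (K1) and (K2) follow from $H$-invariance, the Cartan decomposition and the transitivity of $H$ on $\Omega$.

For fixed $t,\omega$, the functions $e_{t,u}(\cdot,\omega)$ are the $U$-fixed vectors of the normalised unramified principal series with parameter $t$. By [BD], the Bernstein centre of $H$ contains an element acting on this representation by $\phi(t)$, for every $t$. Convolution with it preserves compactly supported locally constant functions and commutes with all convolution operators. The real parts of the resulting kernels on $V$ and $V_0$ satisfy (K3).

For (K4), take one pair $(x,z)$ in each orbit, choose $\omega'\in\Omega(x,z)$, and put $\tau(x,z)=\tau(x,\omega')$. The function $\tau(x,\cdot)$ is locally constant, so it is constant on $\Omega(x,z)$ when $\sigma(x,z)$ is far from all walls. In the situation of (K4), Lemma 1 and (1) give $\omega\in\Omega(x,z)$. ∎

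Say that a function $f$ on $V$ or $V_0$ *has parameter* $s$ if $Z_\phi f=\phi(s)f$ for all $\phi\in\mathcal R$.

## 4. Poisson representation on $V_0$

The next proof is an averaging argument in the style of Patterson's construction of conformal densities. Part (b) is a form of Kato's theorem on the cyclicity of the spherical vector.

**Lemma 2.** *Let $s\in E^+$.*

*(a) Every $f\ge0$ on $V_0$ with parameter $s$ equals $\int\pi_s(\cdot,\omega)\,dm(\omega)$ for a unique finite measure $m\ge0$.*

*(b) For every real function $u$ on the phases of $V$, there is a finite range isotropic kernel $A$ on $V\times V_0$ with $A\pi_s(\cdot,\omega)=e_{s,u}(\cdot,\omega)$ for all $\omega$.*

*Proof.* Put $\Phi(\lambda)=e^{-\langle s+\rho,\lambda\rangle}N_\lambda\varphi_s(\lambda)$. Then $\Phi\ge1$ by (2), and
$$\sum_{z:\ \sigma(v,z)=\lambda}e^{-\langle s+\rho,\lambda\rangle}f(z)=\Phi(\lambda)f(v).\tag{4}$$
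Along strictly dominant rays, (3) shows that $\Phi$ is a constant multiple of $a_s$ plus exponentially small terms. So $a_s\ne0$.

Choose a strictly dominant $\mu\in\Lambda$ at which the leading homogeneous part of $a_s$ does not vanish. Then $\Phi(k\mu+\lambda)/\Phi(k\mu)\to1$ for each $\lambda\in\Lambda$. Choose $k_n\ge n^2$ so large that $\Phi(\lambda)/\Phi(k_n\mu)\to1$ uniformly for $|\lambda-k_n\mu|\le2n$. Let $O_n$ be the ball of radius $n$ about $k_n\mu$, and put $b_n=\Phi(k_n\mu)\,\#(O_n\cap\Lambda)$.

For $x\in V$ and $z\in V_0$ define
$$A_n(x,z)=b_n^{-1}\,\mathbf 1_{O_n}(\sigma(x,z))\,e^{-\langle s+\rho,\sigma(x,z)\rangle}\,u(\tau(x,z)).$$
For $x\in V_0$ use the same formula with $u=1$. By (4), $A_nf\to f$ on $V_0$. Choose $\omega_z\in\Omega(o,z)$ and put
$$m_n^f=\sum_zA_n(o,z)f(z)\,\delta_{\omega_z}.$$

Fix $x$ and let $n$ be large. By Lemma 1 and (K4), $\int e_{s,u}(x,\omega)\,dm_n^f$ is the sum defining $A_nf(x)$, with the cutoff $\sigma(x,z)\in O_n$ replaced by $\sigma(o,z)\in O_n$. The cutoffs differ only when $\sigma(o,z)$ is within bounded distance of $\partial O_n$. This shell contains $o(\#(O_n\cap\Lambda))$ lattice points. So (4) gives
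$$A_nf(x)-\int e_{s,u}(x,\omega)\,dm_n^f(\omega)\longrightarrow0.\tag{5}$$
The integrands are locally constant and the masses tend to $f(o)$. Hence every weak cluster point of $m_n^f$ represents $f$.

Take $f=\pi_s(\cdot,\omega_0)$. Evaluating at $z\in V_0\cap[o,\omega_0]$ and using (1), we see that a representing probability measure gives full mass to $\Omega(o,z)$. So $m_n^f\to\delta_{\omega_0}$. If $f=\int\pi_s\,dm$, linearity and dominated convergence now give $m_n^f\to m$. This proves uniqueness.

Finally, (5) gives $A_n\pi_s(\cdot,\omega_0)\to e_{s,u}(\cdot,\omega_0)$, that is, $\widehat{A_n}(s)\to u$. The vectors $\widehat A(s)$ form a linear subspace of a finite-dimensional space. This subspace is closed, so it contains $u$. ∎

## 5. A ratio limit theorem on $V_0$

Let $\theta\in E^+$ be zero or a unit vector. Call a sequence $\lambda_n\in E^+$ *directed* if $|\lambda_n|\to\infty$ and, in case $\theta\ne0$, also $\lambda_n/|\lambda_n|\to\theta$. Let $s\in E^+$ satisfy $\langle\alpha_i,s\rangle=0$ whenever $\langle\alpha_i,\theta\rangle=0$.

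**Proposition 3.** *Let $\Gamma>0$ be an isotropic kernel on $V_0$, and put $\Psi(\lambda)=e^{\langle s+\rho,\lambda\rangle}\Gamma(\lambda)$. Assume that*
$$\Gamma(\lambda')\le Ce^{C|\lambda-\lambda'|}\Gamma(\lambda),\qquad\Psi(\lambda)\le C(1+|\lambda|)^C,$$
*and that along every directed sequence in $\Lambda^+$,*
$$\log\Psi(\lambda_n)=o(|\lambda_n|),\qquad (Z_\phi\Gamma)(\lambda_n)/\Gamma(\lambda_n)\to\phi(s)\quad(\phi\in\mathcal R).$$
*Let $\lambda_n\in\Lambda^+$ be directed.*

*(a) If $\langle\alpha_i,\lambda_n\rangle\to\infty$ for all $i\notin J$, and $\mu\in\Lambda^+\cap E_J$, then $\Psi(\lambda_n-\mu)/\Psi(\lambda_n)\to1$.*

*(b) If $\lambda_n'\in\Lambda^+$ and $\lambda_n'-\lambda_n$ is bounded, then*
$$\frac{\Gamma(\lambda_n')}{\Gamma(\lambda_n)}\sim e^{\langle s,\lambda_n-\lambda_n'\rangle}\frac{\Xi(\lambda_n')}{\Xi(\lambda_n)}.$$

By (2) and (3), $\Xi$ itself satisfies the hypotheses with $s=\theta=0$.

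*Proof of (a).* We pass to subsequences freely. By the hypotheses and Lemma 2, we may assume
$$\Gamma(v,p_{\lambda_n})/\Gamma(\lambda_n)\to\int\pi_s(v,\omega)\,dm(\omega)\qquad(v\in V_0)\tag{6}$$
for a probability measure $m$. Taking $v=p_\mu$ and using (1), we get
$$\lim_n\frac{\Psi(\lambda_n-\mu)}{\Psi(\lambda_n)}\le1,\quad\text{with equality if and only if }m(\Omega(o,p_\mu))=1.\tag{7}$$

Consider any subsequential limit $\psi(k)=\lim_n\Psi(\lambda_n+k\mu)/\Psi(\lambda_n)$, $k\in\mathbb Z$, arising from any sequence as in (a). It is positive. It is non-decreasing, by (7) applied to $\lambda_n+k\mu$. We must show that it is constant.

Define $\phi_j\in\mathcal R$ by $\prod_{w\in W_0}(T-e^{-\langle t,w\mu\rangle})=\sum_j\phi_j(t)T^j$. Every isotropic kernel $R$ on $V_0$ satisfies
$$\sum_je^{j\langle\rho,\mu\rangle}(Z_{\phi_j}R)(\lambda+j\mu)=0\qquad(\lambda\in\Lambda^+).\tag{8}$$
To see this, first take $R=\varphi_{-t}$ with $t$ regular. Then $Z_\phi R=\phi(t)R$ by (2), and (8) follows from (3). For fixed $\lambda$, (8) is a linear relation among finitely many values of $R$. It therefore holds for all $R$, by the linear independence of the functions $t\mapsto\varphi_{-t}(\lambda')$.

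Apply (8) to $\Gamma$ and pass to the limit. We find that $\psi$ satisfies a linear recurrence with characteristic roots $e^{\langle s,\mu-w\mu\rangle}\ge1$. Since $\psi$ is bounded at $-\infty$, the polynomial belonging to the root $1$ is a constant $c_0\ge0$. Thus $\psi=c_0+\psi_1$, where $\psi_1$ is non-negative, non-decreasing and involves only roots greater than $1$.

On the finite-dimensional space of solutions involving only these roots, the backward shift has spectral radius less than $1$. Use the norm $\max_{0\le j<|W_0|}|\psi_1(-j)|$, which equals $\psi_1(0)$ on non-negative non-decreasing solutions. We obtain $N$, depending only on $s$ and $\mu$, such that $\psi_1(k+N)\ge4\psi_1(k)$ for all $k$. Consequently every limit $\psi$ satisfies
$$\psi(0)\ge2\psi(-N)\ \Longrightarrow\ \psi_1(0)\ge\tfrac12\psi(0)\ \Longrightarrow\ \psi(N)\ge\tfrac52\psi(0).\tag{9}$$

Suppose that some limit is not constant. Then $\psi(k+N)>2\psi(k)$ for large $k$. After shifting the sequence, we may assume $\Psi(\lambda_n+N\mu)\ge2\Psi(\lambda_n)$ for all $n$. Let $l_n\ge1$ be the least $l\ge0$ with
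$$\Psi(\lambda_n+(l+1)N\mu)<2\Psi(\lambda_n+lN\mu).$$
For $l\le l_n$ we have $2^l\Psi(\lambda_n)\le C(1+|\lambda_n|+l)^C$. So $l_n$ is finite and $l_n=o(|\lambda_n|)$. Hence $\lambda_n+l_nN\mu$ is again a sequence as in (a). Its limits satisfy $\psi(0)\ge2\psi(-N)$ and $\psi(N)\le2\psi(0)$, contradicting (9).

*Proof of (b).* First let $\mu_n\in\Lambda^+\cap E_J$ be directed, with $\langle\alpha_i,\mu_n\rangle\to\infty$ for $i\notin J$. Then $\theta,s\in E_J$. Fix $\eta\in\Lambda^+$. We claim that
$$\Gamma(\mu_n-w_J\eta)/\Gamma(\mu_n)\to c_J(\eta)\,e^{\langle s,w_J\eta\rangle},\tag{10}$$
where $c_J(\eta)>0$ does not depend on $\Gamma$, $s$ or $\theta$.

Choose $\mu\in\Lambda^+\cap E_J$ with $\langle\alpha_i,\mu\rangle>|\eta|$ for $i\notin J$. Take a limit (6) for the sequence $\mu_n$. By (a) and (7), $m$ is carried by $\Omega(o,p_\mu)$. For $\omega$ in this set, $\sigma(o,v)=\eta$ and large $n$, Lemma 1 gives
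$$\langle t,h_\omega(v)\rangle=\langle t,\mu_n-\sigma(v,p_{\mu_n})\rangle\qquad(t\in E_J).\tag{11}$$
Hence the non-empty set
$$L=\{v\in V_0:\ \sigma(o,v)=\eta,\ \langle\mu,h_\omega(v)\rangle=\langle\mu,\eta\rangle\}$$
is the same for all such $\omega$.

Let $v\in L$ and $\beta=\sigma(v,p_{\mu_n})$. By (11), $\langle\mu,\mu_n\rangle=\langle\mu,\eta+\beta\rangle$. By (G1), $\mu_n-\beta\in\operatorname{conv}(W_0\eta)$ and $\mu_n-\eta\in\operatorname{conv}(W_0\beta)$. Both points lie on the faces where $\langle\mu,\cdot\rangle$ is maximal, which are $\operatorname{conv}(W_J\eta)$ and $\operatorname{conv}(W_J\beta)$.

As $W_J$ fixes $\mu_n$, each of $\eta$ and $\mu_n-\beta$ lies in the convex hull of the $W_J$-orbit of the other. They therefore have equal norms and are $W_J$-conjugate. Since $\beta$ is dominant, $\beta=\mu_n-w_J\eta$.

Now average (6) over $v\in L$ and use (11) with $t=s$:
$$\lim_n\frac{\Gamma(\mu_n-w_J\eta)}{\Gamma(\mu_n)}=e^{\langle s,w_J\eta\rangle}\int\frac1{\#L}\sum_{v\in L}e^{\langle\rho,h_\omega(v)\rangle}\,dm(\omega).$$
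By (2), the number of $v$ with prescribed $\sigma(o,v)$ and $h_\omega(v)$ does not depend on $\omega$. So the integrand is a constant $c_J(\eta)$. This proves (10).

For general $\lambda_n$, we may assume that $\lambda_n'-\lambda_n$ is constant, and that $\langle\alpha_i,\lambda_n\rangle$ is constant for $i\in J$ and tends to infinity for $i\notin J$. Choose $\gamma\in\Lambda^+\cap E_J$ so that $\eta=\gamma-w_J\lambda_1$ and $\eta'=\gamma-w_J\lambda_1'$ are dominant. Put $\mu_n=\lambda_n-\lambda_1+\gamma$. Then $\lambda_n=\mu_n-w_J\eta$ and $\lambda_n'=\mu_n-w_J\eta'$. Apply (10) to $\eta$ and $\eta'$, for both $\Gamma$ and $\Xi$, and divide. ∎

For $v,z\in V_0$, formula (2) shows that
$$d\nu_{v,z}=\Xi(v,z)^{-1}e^{\langle\rho,\,h_\omega(v)+h_\omega(z)\rangle}d\nu$$
is a probability measure, symmetric in $v$ and $z$.

**Lemma 4.** *Let $s\in E^+$, $r>0$ and $v_n,z_n\in V_0$. Suppose that $\langle\alpha_i,\sigma(v_n,z_n)\rangle\to\infty$ whenever $\langle\alpha_i,s\rangle\ne0$. Then, with $\nu_{v_n,z_n}$-probability tending to $1$,*
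$$\langle s,\sigma(v_n,z_n)-\sigma(x,z_n)\rangle=\langle s,h_\omega(v_n,x)\rangle\quad\text{for all }x\in X\text{ with }d(v_n,x)\le r.$$

*Proof.* Assume $s\ne0$. Put $J=\{i:\langle\alpha_i,s\rangle=0\}$ and $\lambda_n=\sigma(v_n,z_n)$. Choose $\mu\in\Lambda^+\cap E_J$ with $\langle\alpha_i,\mu\rangle>r$ for $i\notin J$. Let $q_n$ be the vertex with $\sigma(v_n,q_n)=\mu$ and $\sigma(q_n,z_n)=\lambda_n-\mu$. Proposition 3(a), applied to $\Xi$, gives
$$\int e^{\langle\rho,\,h_\omega(v_n,q_n)-\mu\rangle}d\nu_{v_n,z_n}=e^{-\langle\rho,\mu\rangle}\frac{\Xi(\lambda_n-\mu)}{\Xi(\lambda_n)}\to1.$$
The integrand takes values in a fixed finite set. By (1), it is at most $1$, and equals $1$ only on $\Omega(v_n,q_n)$. So the measure of this set tends to $1$. On it, Lemma 1 applies. ∎

## 6. The Green function

Let $B$ be the kernel on $V_0\times V$ that equals $1$ when $d(v,x)$ is at most the diameter of a chamber, and $0$ otherwise. It has no zero row or column. So $\widehat B(t)$ and $\widehat{B^T}(t)$ have positive entries. Since $\widehat P(t)$ is irreducible,
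$$\kappa(t)=\lim_n\big(\widehat{BP^nB^T}(t)\big)^{1/n}.\tag{12}$$
We normalise the Perron vectors by $Be_t=\pi_t$ and $Be_{t^*,\check u_t}=\pi_{t^*}$.

**Lemma 5.** *The function $\kappa$ is $W_0$-invariant and strictly convex on the convex set where it is finite. The interior $\mathcal D$ of this set contains $0$. The Perron eigenvalue of $\widehat{P^T}(t^*)$ is $\kappa(t)$. On $\mathcal D$, the functions $\kappa,u_t,\check u_t$ are real analytic, and $\langle\alpha_i,\nabla\kappa(t)\rangle$ has the same sign as $\langle\alpha_i,t\rangle$.*

*Proof.* For a kernel $R$ on $V_0$, the function $\widehat R$ is $W_0$-invariant and $\widehat{R^T}(t^*)=\widehat R(t)$. So (12) gives both symmetries.

For $t\ne t'$ and $0<a<1$, Hölder's inequality gives
$$P(e_t^ae_{t'}^{1-a})\le\kappa(t)^a\kappa(t')^{1-a}\,e_t^ae_{t'}^{1-a}.$$
By Perron–Frobenius, $\kappa(at+(1-a)t')\le a\kappa(t)+(1-a)\kappa(t')$. Equality would force $\kappa(t)=\kappa(t')$ and equality in Hölder's inequality at every point. Then $e_t/e_{t'}$ would be constant along every step of the walk, hence constant, which is false.

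Since $P$ is Markov, $\kappa(-\rho)=1$. So $\kappa\le1$ on $\operatorname{conv}(-W_0\rho)$, which is a neighbourhood of $0$.

The matrix entries are Laplace transforms and the Perron eigenvalue is simple, which gives analyticity. The sign assertion follows from strict monotonicity of $\nabla\kappa$, applied to $t$ and its reflection in $\alpha_i^\perp$. ∎

**Proof of Theorem A(1).** By Lemma 5, $\kappa$ has its unique minimum at $0$. Its minimum over a small sphere about $0$ exceeds $\kappa(0)$. By convexity, its sublevel sets are bounded and shrink to $\{0\}$ as the level decreases to $\kappa(0)$. Moreover $\kappa(0)=\zeta_0$, by Lemma 6 below. This gives the first assertion. If all exponential moments are finite, then $\mathcal D=E$ by (G1). ∎

For admissible $\zeta>\kappa(0)$, the set $\{\kappa\le\zeta\}$ is a smooth strictly convex compact body. By Lemma 5, its Gauss map $s\mapsto\nabla\kappa(s)/|\nabla\kappa(s)|$ is a homeomorphism from $S_\zeta$ onto the dominant unit vectors. This justifies the description of $s(y)$ in Section 2.

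We use two elementary bounds. Suppose that $R\ge0$ is isotropic and $Re_t=re_t$. Choosing $\omega\in\Omega(x,y)$ gives
$$R(x,y)\le C_t\,r\,e^{-\langle t+\rho,\sigma(x,y)\rangle},\tag{13}$$
with $C_t$ locally bounded on $\mathcal D$. Next, by (K1) there are finitely many classes of pairs at bounded distance. Irreducibility and chaining then give
$$P^k(x,y)\ge e^{-C(1+d(x,y))}\quad\text{for some }k\le C(1+d(x,y)).\tag{14}$$

**Lemma 6.** *Let $t\in\mathcal D\cap E^+$ and $a=\nabla\log\kappa(t)$. There are $y_n\in V$ with*
$$\sigma(x_0,y_n)=na+o(n),\qquad P^n(x_0,y_n)\ge\kappa(t)^ne^{-n\langle t+\rho,a\rangle-o(n)}.$$
*Moreover $\zeta_0=\kappa(0)$ and $G_{\zeta_0}<\infty$.*

*Proof.* Put $g_n(y)=\kappa(t)^{-n}P^n(x_0,y)e^{\langle t+\rho,\sigma(x_0,y)\rangle}$. The equation $P^ne_t=\kappa(t)^ne_t$ gives
$$\sum_yg_n(y)\,e^{\langle t+\rho,\,h_\omega(y)-\sigma(x_0,y)\rangle}\ge c.$$
The sum of the exponential weights over $d(x_0,y)\le r$ grows at most polynomially in $r$. This follows by comparing $y$ with a nearby vertex of $V_0$ and using (2) and (3).

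Apply (13) to $P^n$ at $t+\xi$, where $|\xi|=n^{-1/2}$ and $\xi$ points along $\sigma(x_0,y)-na$. Taylor's formula gives
$$g_n(y)\le C\exp\big(-|\sigma(x_0,y)-na|/\sqrt n\big).$$
So the points with $|\sigma(x_0,y)-na|>n^{2/3}$ contribute $o(1)$ to the sum. One of the remaining points has $g_n(y)\ge n^{-C}$, which proves the first assertion.

For $t=0$ we have $a=0$, and returning to $x_0$ by (14) gives $\zeta_0\ge\kappa(0)$. The reverse inequality follows from (13).

If $G_{\zeta_0}$ were infinite, the Doob transform of $P/\zeta_0$ by $e_0(\cdot,\omega)$ would be recurrent. Its positive harmonic function $e_0(\cdot,\omega')/e_0(\cdot,\omega)$ would then be constant. This fails for $\omega'$ opposite to $\omega$. ∎

Let $\zeta\ge\zeta_0$ and write $G=G_\zeta$. By (14) and (K1),
$$G(x',y')\le Ce^{C|\sigma(x,y)-\sigma(x',y')|}\,G(x,y).\tag{15}$$
Introduce the strictly positive isotropic kernel
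$$Q=\sum_{n\ge1}(2\zeta)^{-n}P^n,\qquad\text{which satisfies}\qquad\sum_{n\ge0}Q^n=\tfrac12(\mathrm{Id}+G).$$
Every finite range isotropic kernel on $V$ is bounded in absolute value by a multiple of $Q$. Also $Qe_t=\frac{\kappa(t)}{2\zeta-\kappa(t)}e_t$ when $\kappa(t)<2\zeta$.

**Lemma 7.** *Let $s\in S_\zeta$. If $f\ge0$ on $V$ has parameter $s$ and $Pf\le\zeta f$, then $f=\int e_s(\cdot,\omega)\,dm(\omega)$ for a unique finite measure $m\ge0$.*

*Proof.* If $g\ge0$ has parameter $s$, so does $Bg$. Hence $Bg=\int\pi_s\,dm_g$ by Lemma 2. Put $\Pi g=\int e_s\,dm_g$. Then $B\Pi g=Bg$ and $Q\Pi g=\Pi g$. Since $Q\ge cB^TB$ and $B^T\pi_s\ge ce_s$, there is $\varepsilon>0$, independent of $g$, with $Qg\ge\varepsilon\Pi g$.

Assume $f\ne0$, and let $b\ge0$ be the largest number with $f\ge b\,\Pi f$. Applying $B$ shows $b\le1$. The function $g=f-b\,\Pi f\ge0$ has parameter $s$, and it satisfies $Qg\le g$ and $\Pi g=(1-b)\Pi f$. So $g\ge\varepsilon(1-b)\Pi f$, and maximality forces $b=1$.

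Now $g\ge0$ and $Bg=0$, so $g=0$. Uniqueness follows by applying $B$ and Lemma 2. ∎

Now let $\zeta$ be admissible and fix $s\in S_\zeta$. Define directed sequences using $\theta=\nabla\kappa(s)/|\nabla\kappa(s)|$, or $\theta=0$ if $s=0$. By Lemma 5, the pair $(s,\theta)$ is as in Section 5. We claim that
$$G(x,y)\le Ce^{-\langle s+\rho,\sigma(x,y)\rangle},\qquad G(x_n,y_n)\ge e^{-\langle s+\rho,\lambda_n\rangle-o(|\lambda_n|)},\tag{16}$$
the second bound holding whenever $\lambda_n=\sigma(x_n,y_n)$ is directed.

The upper bound is the first-passage inequality $G(x,y)e_s(y,\omega)\le G(y,y)e_s(x,\omega)$, with $\omega\in\Omega(x,y)$.

For $s\ne0$, the lower bound follows from (15) and Lemma 6 with $t=s$. For $s=0$, pass to a subsequence along which $\lambda_n/|\lambda_n|$ converges. Choose $t\in S_{\zeta_0+\varepsilon}$ with $\nabla\kappa(t)$ in the limiting direction. As $\kappa(t)\ge\zeta_0$, the same argument gives the lower bound with $t$ in place of $s$. Finally, $t\to0$ as $\varepsilon\to0$.

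Call an isotropic kernel $R$ on $V$ *negligible* if $R(x_n,y_n)/G(x_n,y_n)\to0$ whenever $\sigma(x_n,y_n)$ is directed. By (15), this property survives multiplication on either side by a finite range isotropic kernel.

**Lemma 8.** *For every $\phi\in\mathcal R$, the kernel $(Z_\phi-\phi(s))G$ is negligible.*

*Proof.* Let $Z$ be a positive multiple of $Z_\phi-\phi(s)$ with $|Z|\le Q$. The kernels $Q_\pm=(Q\pm Z)/2$ are non-negative, commute, and satisfy $Q_\pm e_s=\frac12e_s$. By the binomial theorem,
$$ZQ^{n-1}=\sum_{k=0}^n\frac{2k-n}{n}\binom nkQ_+^kQ_-^{n-k}.$$
Fix $\varepsilon>0$. Then $|ZQ^{n-1}|\le\varepsilon Q^n+R_n$, where
$$R_n=\sum_{|2k-n|>\varepsilon n}\binom nkQ_+^kQ_-^{n-k}\le Q^n.$$
Hoeffding's inequality gives $R_ne_s=r_ne_s$ with $r_n\le2e^{-\varepsilon^2n/2}$.

Let $\lambda=\sigma(x,y)\ne0$. Choose $\delta>0$ so that the closed $\delta$-ball about $s$ lies in $\mathcal D$ and $Qe_t\le2e_t$ for $t$ in this ball. Apply (13) to $R_n$ at $s$, and to $Q^n$ at $s+\delta\lambda/|\lambda|$. This gives
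$$e^{\langle s+\rho,\lambda\rangle}R_n(x,y)\le C\min\big(e^{-\varepsilon^2n/2},\ 2^ne^{-\delta|\lambda|}\big).$$
Splitting at $n=\delta|\lambda|$ shows that the sum over $n$ of the right side is exponentially small in $|\lambda|$. By (16), $\sum_nR_n$ is negligible.

Since $ZG=2\sum_{n\ge1}ZQ^{n-1}-Z$, we get $\limsup|ZG|/G\le\varepsilon$ along directed sequences. Let $\varepsilon\to0$. ∎

The Markov property was used only to show that $0\in\mathcal D$. So the results of this section also apply to $P^T$, with $s^*$ and $\theta^*$.

## 7. Proofs of the main results

**Proof of Theorem A(2).** Fix $s\in S_\zeta$ and put $\Gamma=BGB^T$. By (15), (16), (K3) and Lemma 8, the kernel $\Gamma$ satisfies the hypotheses of Proposition 3. By Lemma 2(b), choose finite range isotropic kernels $A,A'$ on $V\times V_0$ with
$$A\pi_s=e_s,\qquad A'\pi_{s^*}=e_{s^*,\check u_s}.$$

*Step 1: $G-A\Gamma A'^T$ is negligible.* Let $\sigma(x_n,y_n)$ be directed. By (K1) and (15), after replacing pairs by equivalent ones and passing to a subsequence, $x_n=x$ is constant and $G(\cdot,y_n)/G(x,y_n)$ converges to some $f$.

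Fatou's lemma gives $Pf\le\zeta f$, and Lemma 8 shows that $f$ has parameter $s$. By Lemma 7, $f=\int e_s\,dm$, so $f=ABf$. Thus $G-ABG$ is negligible.

The same argument for $P^T$ shows that $G-GB^TA'^T$ is negligible. The claim follows from
$$G-A\Gamma A'^T=(G-ABG)+AB\,(G-GB^TA'^T).$$

*Step 2: the local form of $\Gamma$.* Let $\sigma(o,y_n)$ be directed. Choose $z_n\in V_0$ at bounded distance from $y_n$, and put $\lambda_n=\sigma(o,z_n)$. Fix a large $r$.

Apply Lemma 4 to $(o,z_n)$ with $s$. Apply it also to $(z_n,v)$ with $s^*$, for each of the finitely many $v\in V_0$ with $d(o,v)\le r$. The measures $\nu_{z_n,v}$ and $\nu_{o,z_n}$ are uniformly comparable. We obtain sets $\Omega_n$, with $\nu_{o,z_n}(\Omega_n)\to1$, on which
$$\langle s,\lambda_n-\sigma(v,z)\rangle=\langle s,h_\omega(v)\rangle+\langle s^*,h_\omega(z_n,z)\rangle\tag{17}$$
for all these $v$ and all $z\in X$ with $d(z_n,z)\le r$.

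If also $z\in V_0$, then
$$\frac{\Xi(v,z)}{\Xi(\lambda_n)}=\int e^{\langle\rho,\,h_\omega(v)+h_\omega(z_n,z)\rangle}d\nu_{o,z_n},$$
and the integrand is uniformly bounded. Proposition 3(b) and (17) therefore give, uniformly in such $v,z$,
$$\frac{\Gamma(v,z)}{\Gamma(\lambda_n)}=\int\pi_s(v,\omega)\,\frac{\pi_{s^*}(z,\omega)}{\pi_{s^*}(z_n,\omega)}\,d\nu_{o,z_n}(\omega)+o(1).$$

*Step 3: the Martin kernel.* Fix $x\in V$. Apply $A$ in the variable $v$ and $A'$ in the variable $z$, and use Step 1:
$$\frac{G(x,y_n)}{\Gamma(\lambda_n)}=\int e_s(x,\omega)\,\check u_s(\tau(y_n,\omega))\,e^{\langle s^*+\rho,\,h_\omega(z_n,y_n)\rangle}\,d\nu_{o,z_n}(\omega)+o(1).$$
By (17) with $v=o$ and $z=y_n$, the bounded quantity $\langle s^*,h_\omega(z_n,y_n)\rangle$ equals the constant $\langle s,\lambda_n-\sigma(o,y_n)\rangle$ on $\Omega_n$. Also, $e^{\langle\rho,h_\omega(z_n,y_n)\rangle}d\nu_{o,z_n}$ is proportional to $e^{\langle\rho,h_\omega(y_n)\rangle}d\nu$.

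So the right side equals $c_n\int e_s(x,\omega)\,dm^s_{y_n}+o(1)$, where $c_n$ is independent of $x$ and bounded away from $0$ and $\infty$. Hence
$$K_\zeta(x,y_n)=\frac{\int e_s(x,\omega)\,dm^s_{y_n}}{\int e_s(x_0,\omega)\,dm^s_{y_n}}+o(1).\tag{18}$$

*Step 4: identification.* Suppose that $y_n\to\infty$ and $(s(y_n),m_{y_n})\to(s,m)$. Then $\sigma(o,y_n)$ is directed for this $s$, by continuity of the Gauss map when $\zeta>\zeta_0$ and trivially when $\zeta=\zeta_0$. Also $m^s_{y_n}\to m$, by continuity of $t\mapsto\check u_t$. So (18) gives the stated limit.

The limit function has parameter $s$, so it determines $s$. By Lemma 7 it then determines the probability measure $m$. Since $S_\zeta\times\operatorname{Prob}(\Omega)$ is compact and metrisable, convergence of $K_\zeta(\cdot,y_n)$ conversely forces convergence of $(s(y_n),m_{y_n})$. ∎

**Proof of Theorem A(3).** We use the Poisson–Martin theorem [Wo, §24]: minimal positive eigenfunctions are multiples of boundary Martin kernels, and every positive eigenfunction is an integral of minimal ones.

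Let $f$ be minimal. We first show that $f=\int e_s\,dm$ for some $s\in S_\zeta$. For admissible $\zeta$ this follows from part 2.

In general, $Z_\phi f$ is a $\zeta$-eigenfunction of $P$ and $|Z_\phi f|\le CQf=Cf$. By minimality, $Z_\phi f=\chi(\phi)f$ for some real $\chi(\phi)$. Thus $Bf$ is a positive eigenfunction of any irreducible finite range isotropic walk on $V_0$. By the admissible case for such a walk, $Bf$ is an integral of functions $\pi_t(\cdot,\omega)$ with $t\in E^+$.

Apply $(Z_\phi-\chi(\phi))^2$ for $\phi$ in a countable basis of $\mathcal R$. Almost every $t$ in this integral then satisfies $\phi(t)=\chi(\phi)$ for all $\phi$. So $f$ has a parameter $s\in E^+$.

Since $f\le B^TBf\le Cf$, the function $\widehat{BP^nB^T}(s)\,Bf=BP^nB^TBf$ is comparable to $\zeta^nBf$, uniformly in $n$. By (12), $\kappa(s)=\zeta$. Lemma 7 now gives $f=\int e_s\,dm$. Minimality and the uniqueness of $m$ force $m$ to be a point mass.

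Conversely, write $e_s(\cdot,\omega_0)$ as an integral of minimal functions $e_t(\cdot,\omega)$. Applying $(Z_\phi-\phi(s))^2$ shows that $t=s$ almost everywhere. Uniqueness in Lemma 7 shows that $\omega=\omega_0$ almost everywhere. So $e_s(\cdot,\omega_0)$ is minimal. ∎

**Proof of Corollary B.** The lattice $\Lambda$ acts transitively on the special vertices of $E$ of a given type. So the phase of a special vertex $y$ does not depend on $\omega$. Hence $m_y$ is the probability measure $\bar m_y$ proportional to $e^{\langle\rho,h_\omega(y)\rangle}d\nu$, whatever the walk and whatever $\zeta$.

By Theorem A, a sequence $y_n\to\infty$ converges at $\zeta_0$ exactly when $\bar m_{y_n}$ converges. It converges at an admissible $\zeta>\zeta_0$ exactly when both $\bar m_{y_n}$ and the direction of $\sigma(o,y_n)$ converge. These conditions do not involve the walk.

Apply this to one walk on all special vertices covered by [RT, Theorem A]. In non-reduced type take their distinguished walk, which jumps to a uniformly chosen adjacent special vertex of the other type and is isotropic in our sense. It follows that the two conditions describe convergence in the Furstenberg compactification and in its join with the Gromov compactification, respectively.

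Metrisable compactifications of $V$ with the same convergent sequences coincide. The identifications extend the identity of $V$, so they are equivariant under all automorphisms preserving $V$ and $P$. ∎

## 8. The weights cannot be omitted

The Caprace–Lécureux compactification [CL] is also defined for chambers: a sequence converges when its projection to every spherical residue stabilises. We show that it need not be the Martin compactification at $\zeta_0$.

Let $X$ have type $\widetilde A_2$ and let $V$ be its set of chambers. From a chamber, choose one of its three vertices uniformly, then a uniform chamber containing that vertex. Thus $P$ is a multiple of $M^TM$, where $M$ is the vertex–chamber incidence kernel.

The kernel $MM^T$ depends only on $\sigma$, so $v\mapsto e^{\langle\rho,h_\omega(v)\rangle}$ is an eigenfunction of it [Pa]. Hence $e_0(c,\omega)$ is proportional to $\sum_{v\in c}e^{\langle\rho,h_\omega(v)\rangle}$. Since $P$ is symmetric, at $\zeta_0$ we get
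$$m_c\ \propto\ \sum_{v\in c}a(v)\,\bar m_v,\qquad a(v)=\int e^{\langle\rho,h_\omega(v)\rangle}d\nu.$$

Let $\varpi_1,\varpi_2$ be the fundamental coweights, and put $v_n=p_{n\varpi_1}$ and $z_n=p_{n\varpi_1+\varpi_2}$. The chambers $c_n=\{v_n,v_{n+1},z_n\}$ and $c_n'=\{v_{n+1},z_n,z_{n+1}\}$ form an infinite minimal gallery $c_0,c_0',c_1,c_1',\dots$.

Along this gallery, the gallery distance to any fixed chamber minus the distance to $c_0$ is non-increasing and bounded, hence eventually constant. So all projections stabilise, and the gallery converges in the Caprace–Lécureux compactification.

The sequences $v_n$ and $z_n$ converge to distinct points of the Furstenberg compactification, namely adjacent vertices of a tree at infinity [RT, §6]. By Corollary B and its proof, $\bar m_{v_n}\to m$ and $\bar m_{z_n}\to m'$ with $m\ne m'$.

Up to errors tending to zero, $m_{c_n}$ and $m_{c_n'}$ are therefore convex combinations of $m'$ and $m$, with weight ratios
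$$\frac{a(z_n)}{a(v_n)+a(v_{n+1})}\qquad\text{and}\qquad\frac{a(z_n)+a(z_{n+1})}{a(v_{n+1})}.$$
The four values of $a$ are uniformly comparable by (G1). So the ratios are bounded and their difference is bounded away from zero. By Theorem A, the gallery does not converge in the Martin compactification.
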